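# The Exact Approximability of Network Design for Selfish Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the continuous network design problem, a planner buys edge capacities, traffic settles into a Wardrop equilibrium, and the planner pays construction cost plus total travel time. We determine the approximation threshold of this problem. It is $e/(e-1)$ for general latency functions, and an explicit constant $\rho_p$ for polynomials of degree $p$. The algorithm is a bisection over shortest-path computations. The matching NP-hardness holds on planar networks of treewidth three. We also determine the thresholds for improving a network under a budget and for removing edges. Both equal the price of anarchy exactly, even with a single commodity.

## 1. Problems and results

Let $G=(V,E)$ be a directed graph in which commodity $i$ sends $d_i>0$ units of flow from $s_i$ to $t_i$. A flow is an *equilibrium* if every commodity uses only minimum-latency paths. For continuous nondecreasing latencies, equilibria exist and all have the same total latency [2]. We study three design problems. In each, an edge of zero capacity is absent, and a solution must connect every commodity.

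**Continuous network design (CNDP).** Edge $e$ has a function $S_e$ and a price $\kappa_e>0$. With capacity $z_e$ and flow $f_e$, its latency is $S_e(f_e/z_e)$. Choose $z\ge0$ to minimize
$$\sum_e f_eS_e(f_e/z_e)+\sum_e\kappa_ez_e,$$
where $f$ is an equilibrium for $z$.

**Network improvement.** Spending $\beta_e\ge 0$ on edge $e$ gives it latency $b_e+\big(f_e/(c_e+\mu_e\beta_e)\big)^{n_e}$. Minimize the total (equivalently, average) equilibrium latency subject to a budget on $\sum_e\beta_e$.

**Edge removal.** The latency functions are fixed. Choose a subgraph that minimizes the total equilibrium latency.

### Previous results

The CNDP is a classical problem in transportation science; see the survey [13]. Marcotte [10] obtained a $5/4$-approximation for affine latencies and a $2$-approximation for latencies $b+ax^p$. The best previous bounds we know are due to Gairing, Harks and Klimm [8]. They achieve $49/41$ for affine latencies, $1.418$ for degree four, and $9/5$ in general under smoothness and semiconvexity assumptions. They also prove APX-hardness.

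For a class $\mathcal L$ of continuous, nonnegative, nondecreasing functions, put
$$\alpha(\mathcal L)=\sup\left\{\frac{\ell(x)}{(1-r)\ell(x)+r\,\ell(rx)}:\ \ell\in\mathcal L,\ x>0,\ \ell(x)>0,\ 0\le r\le1\right\}.$$
This is the price-of-anarchy bound: the total latency of an equilibrium is at most $\alpha(\mathcal L)$ times that of any flow [5, 11]. For polynomials of degree at most $p$ with nonnegative coefficients, it equals
$$\alpha_p=\max_{0\le r\le 1}\frac1{1-r+r^{p+1}}=\left(1-p(p+1)^{-1-1/p}\right)^{-1}.$$

Bhaskar, Ligett and Schulman [3] combine this bound with a convex relaxation. Their argument gives an $(\alpha_p+\varepsilon)$-approximation for network improvement. They prove matching hardness for $p=1$, by a reduction that does not apply to planar or acyclic graphs. They also give an FPTAS for single-commodity series-parallel networks.

For edge removal, removing nothing is an $\alpha(\mathcal L)$-approximation. Roughgarden [12] proved this optimal for affine latencies, and optimal up to a constant factor for degree $p$. Cole, Dodis and Roughgarden [4] proved analogous bounds for choosing edge taxes when taxes paid count toward the cost.

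### New results

For an integer $p\ge1$, let $\mathcal S_p$ be the nonconstant polynomials of degree at most $p$ with nonnegative coefficients. Let $\mathcal S_\infty$ be all continuous, strictly increasing, unbounded functions $[0,\infty)\to[0,\infty)$. Define
$$\boxed{\ \rho_p=\left(1-\frac p{p+1}\exp\Big(\frac1{p+1}-(p+1)^{1/p}\Big)\right)^{-1},\qquad \rho_\infty=\lim_{p\to\infty}\rho_p=\frac e{e-1}.\ }$$
Write $\mathrm{OPT}$ for the optimal CNDP cost, and $\mathrm{LB}$ for the optimal cost when the flow need not be an equilibrium.

**Theorem 1.** Fix $p\in\{1,2,\dots,\infty\}$ and consider the CNDP with latencies in $\mathcal S_p$.

- **(a)** A design of cost at most $(\rho_p+\varepsilon)\mathrm{LB}$ can be computed with $O(\log(1/\varepsilon))$ shortest-path computations per commodity.
- **(b)** For every fixed $\varepsilon>0$, approximation within $\rho_p-\varepsilon$ is NP-hard. This holds on planar networks of treewidth at most three, and also on acyclic networks.
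- **(c)** The supremum of $\mathrm{OPT}/\mathrm{LB}$ over all instances is $\rho_p$.

| Latencies | Previous ratio [8] | Exact threshold |
|---|---|---|
| Affine | $1.195$ | $1/(1-\tfrac12e^{-3/2})\approx1.1256$ |
| Degree four (includes the standard BPR road functions) | $1.418$ | $\rho_4\approx1.2805$ |
| General | $1.8$ | $e/(e-1)\approx1.5820$ |

**Theorem 2.** For every integer $p\ge1$ and $\varepsilon>0$, network improvement with all exponents equal to $p$ is NP-hard to approximate within $\alpha_p-\varepsilon$. This holds in each of the following cases:

- **(a)** there is a single commodity;
- **(b)** all initial capacities $c_e$ are zero, and the network is planar of treewidth at most three (or, alternatively, acyclic).

**Theorem 3.** Let $\mathcal L$ be any class of continuous, nonnegative, nondecreasing functions that contains the constants. Single-commodity edge removal with latencies in $\mathcal L$ is NP-hard to approximate within any constant smaller than $\alpha(\mathcal L)$. The same holds for the tax problem of [4].

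Theorems 2 and 3 match the upper bounds recalled above.

## 2. The algorithm

### Prescribing loads

Call $x_e=f_e/z_e$ the *load* of a used edge. Each unit of flow on that edge accounts for cost $S_e(x_e)+\kappa_e/x_e$, construction included. Let $x_e^*>0$ minimize this expression, and put
$$u_e=S_e(x_e^*),\qquad h_e=\kappa_e/x_e^*.$$
As Marcotte [10] observed, it follows that $\mathrm{LB}=\sum_i d_i\operatorname{dist}_{u+h}(s_i,t_i)$.

**Lemma 4.** Choose any loads $x_e>0$. Let $f$ route each commodity on a shortest path for the lengths $S_e(x_e)$, and set $z_e=f_e/x_e$. Then $f$ is an equilibrium for $z$, and the design costs $\sum_e f_e\big(S_e(x_e)+\kappa_e/x_e\big)$.

*Proof.* Used edges have exactly the prescribed latencies, and unused edges are absent. The chosen paths therefore remain shortest. ∎

For $\tau\in[0,1]$, apply Lemma 4 with the loads
$$x_e(\tau)=S_e^{-1}(u_e+\tau h_e).$$
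Call the result *design $\tau$*, with flow $f(\tau)$ and cost $C(\tau)$. Design $1$ is Marcotte's heuristic, called BringToEquilibrium in [8]. The gain will come from varying $\tau$ and letting the routes change with it.

Define
$$F(\tau)=f(\tau)\cdot(u+\tau h)=\sum_i d_i\operatorname{dist}_{u+\tau h}(s_i,t_i),\qquad H(\tau)=f(\tau)\cdot h.$$
Then $F(\tau)\le F(1)=\mathrm{LB}$. For $a<b$, evaluating the flow $f(b)$ at the lengths $u+ah$ gives
$$(b-a)H(b)\le F(b)-F(a).\tag{1}$$

For finite $p$, let $y(\tau)=(1+p\tau)^{1/p}$ and $\sigma=p/(p+1)$. For $p=\infty$, let $y\equiv1$ and $\sigma=1$. In both cases $y$ is nondecreasing and $1\le y\le2$. With $Q(\tau)=\int_0^\tau y$ and $\rho=\rho_p$, the definition of $\rho_p$ reads
$$1-1/\rho=\sigma e^{-Q(1)}.\tag{2}$$
In particular, $1<\rho<2$.

**Lemma 5.** We have $C(\tau)\le F(\tau)+H(\tau)/y(\tau)$ and $F(0)\ge(1-\sigma)C(0)$.

*Proof.* The first claim follows once we show $x_e(\tau)\ge y(\tau)x_e^*$. For $p=\infty$ this is monotonicity of $S_e$, and the second claim is trivial.

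For finite $p$, write $S_e(x)=\sum_j a_jx^j$. The first-order condition at $x_e^*$ gives
$$h_e=x_e^*S_e'(x_e^*)=\sum_j j\,a_j(x_e^*)^j\le p\,u_e.$$
Hence $C(0)\le(p+1)F(0)$, which is the second claim.

Put $y=y(\tau)$. Convexity of $j\mapsto y^j$ gives $y^j-1\le (j/p)(y^p-1)=j\tau$ for $0\le j\le p$. Therefore $S_e(yx_e^*)\le u_e+\tau h_e$, so $x_e(\tau)\ge yx_e^*$. ∎

By (1) and Lemma 5, construction can be expensive only where $F$ grows quickly. Since $F\le\mathrm{LB}$, it cannot grow quickly everywhere. Bisection finds a suitable point.

### Proof of Theorem 1(a)

Assume $0<\varepsilon\le1$. Define
$$R(\tau)=\rho\,\mathrm{LB}-F(\tau)>0,\qquad \Phi(\tau)=e^{Q(\tau)}R(\tau).$$

> **Algorithm.** If $C(0)\le\rho\,\mathrm{LB}$, return design $0$. Otherwise start with $[a,b]=[0,1]$. Repeatedly bisect, keeping the half over which $\Phi$ has the larger increment, until $\Delta=b-a\le\varepsilon/4$. Return design $b$.

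Suppose design $0$ is not returned. Lemma 5 gives $F(0)\ge(1-\sigma)\rho\,\mathrm{LB}$. By (2),
$$\Phi(0)\le\sigma\rho\,\mathrm{LB}=e^{Q(1)}(\rho-1)\mathrm{LB}=\Phi(1).$$
Bisection preserves the inequality $\Phi(a)\le\Phi(b)$. At termination we therefore have $R(a)\le e^{\Delta y(b)}R(b)$. Using (1) and $e^z-1\le z(1+z)$ for $0\le z\le1$, we get
$$\Delta H(b)\le R(a)-R(b)\le\big(e^{\Delta y(b)}-1\big)R(b)\le\Delta\,y(b)(1+2\Delta)R(b).$$
Lemma 5 now gives
$$C(b)\le F(b)+(1+2\Delta)R(b)\le(1+2\Delta)\rho\,\mathrm{LB}\le(\rho+\varepsilon)\mathrm{LB}.\qquad∎$$

**Precision.** For general latency functions we treat the one-variable computations of $x_e^*$ and $S_e^{-1}$ as primitives; a similar assumption is made in [8].

For fixed finite $p$ and rational data, no primitives are needed. Compute rational loads with relative error $\zeta$, and apply Lemma 4 to them exactly. The output is a rational design with an exact equilibrium. Latencies and per-unit construction costs have relative error $O(\zeta)$.

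Evaluating $\Phi$ to the corresponding accuracy introduces an additive error $O(\zeta)\mathrm{LB}$ in (1), in Lemma 5, and in the invariant $\Phi(a)\le\Phi(b)$. The final cost bound increases by $O(\zeta/\Delta)\mathrm{LB}$. Taking $\zeta=\varepsilon^2$ and rescaling $\varepsilon$ gives running time polynomial in the input size and $\log(1/\varepsilon)$.

## 3. A connection that is hard to cut

A *switch* is a digraph $W$ with terminals $s,t$ and a list of *required* ordered pairs of vertices, each joined by a path in $W$. A subgraph is *valid* if it contains a path for every required pair. The switch is *separable* if some valid subgraph has no $s$–$t$ path.

**Lemma 6.** Deciding separability is NP-hard in each of the following cases:

- **(i)** $W$ is acyclic;
- **(ii)** the underlying undirected graph has a plane drawing with $s,t$ on the outer face, and deleting $s,t$ leaves a forest.

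*Proof.* We reduce from Set Splitting [9, problem SP4]. Given triples of elements, with repetition allowed inside a triple, it asks for a red/blue coloring of the elements in which every triple has both colors.

**(i)** For each element $x$, create edges $s\to x\to t$. For each triple $T$, create vertices $a_T,b_T$ and edges $a_T\to x\to b_T$ for $x\in T$. Require the pairs $(s,b_T)$ and $(a_T,t)$.

Given a splitting, delete $x\to t$ for red $x$ and $s\to x$ for blue $x$. The result is valid and has no $s$–$t$ path.

Conversely, given such a subgraph, color $x$ red exactly when $s\to x$ is present. The two required pairs of $T$ supply a red and a blue element of $T$.

**(ii)** We adapt the gadget that Bateni, Hajiaghayi and Marx [1] used for Steiner forest. All edges are present in both directions. To *tie* two vertices means to require a path in each direction between them.

Create a vertex adjacent to $s$ and $t$ for each element. A *selector* is a new path $a,c,b$ whose ends $a,b$ are both adjacent to $s$ and $t$. For each triple $(x,y,z)$ and each $o\in\{s,t\}$, create two selectors $a,c,b$ and $a',c',b'$. Tie
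$$a\text{ to }x,\quad b\text{ to }y,\quad a'\text{ to }c,\quad b'\text{ to }z,\quad c'\text{ to }o.$$
Draw each selector as the cycle $s,a,t,b$ with $c$ inside, and place all pieces in parallel between $s$ and $t$. This gives the structural properties in (ii).

Suppose a valid subgraph has no $s$–$t$ path. Color the vertices reachable from $s$ red, and the others blue. Tied vertices have equal colors.

The middle vertex of each selector has the color of one of its ends. Indeed, if it is red, it is reached through a red end. If it is blue, its tie forces an incoming edge, and that edge must come from a blue end. Hence one of $x,y,z$ has the color of $o$. This holds for both choices of $o$, so every triple is split.

Conversely, take a splitting and color $s$ red and $t$ blue. Give $c$ the color of $o$ if $x$ or $y$ has that color. Otherwise give $c$ the common color of $x$ and $y$; in this case $z$ has the color of $o$. Color the remaining vertices according to their ties. Every middle vertex now agrees with one of its ends.

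Keep exactly the edges whose endpoints have equal colors. Every red vertex is connected to $s$ in both directions, and every blue vertex to $t$. This subgraph is valid and has no $s$–$t$ path. ∎

We will place $W$ in larger networks with no edge entering $W$ from outside. For each required pair we add a *guard* commodity of large demand $M$.

**Lemma 7.** If $W$ is not separable and an equilibrium has total latency at most $K$, then at that equilibrium some $s$–$t$ path has latency at most $|V|K/M$.

*Proof.* Every guard has a path of latency at most $K/M$, and this path lies in $W$. The edges of $W$ with latency at most $K/M$ thus form a valid subgraph, which must contain an $s$–$t$ path. ∎

## 4. The matching lower bound for the CNDP

Since $\mathcal S_p\subseteq\mathcal S_\infty$ and $\rho_p\to\rho_\infty$, it suffices to treat finite $p$.

The instance has one expensive edge, the *bridge*, and users with bypasses of different lengths. The designer wants these users on their bypasses. If the switch is separable, the designer can deny them access to the bridge. Otherwise they can be deterred only by congestion. We choose the demands so that no level of congestion helps.

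### The demand distribution

Put $w=p+1$. The bridge has latency function $x^p$ and price $p$. When its latency is $\lambda$, its total cost per unit of flow is
$$g(\lambda)=\lambda+p\lambda^{-1/p}.$$
This function has minimum $g(1)=w$ and is increasing on $[1,\infty)$.

For $\theta\in[1,w]$, define
$$P(\theta)=p\exp\left(-\frac{\theta^{1+1/p}-1}{p+1}\right),\qquad T(\theta)=-P'(\theta)=\frac{\theta^{1/p}}pP(\theta).$$
Then $T(1)=1$. Also, $T$ is strictly decreasing, because $T'/T=(\theta^{-1}-\theta^{1/p})/p$. Think of $T(\theta)$ as the mass of users with no bypass shorter than $\theta$.

Integration by parts gives $\int_1^\lambda\theta(-T'(\theta))\,d\theta=w-\lambda T(\lambda)-P(\lambda)$. We have $P(\lambda)=p\lambda^{-1/p}T(\lambda)$ and $P(w)=w(1-1/\rho_p)$. Therefore
$$\int_1^\lambda\theta(-T'(\theta))\,d\theta+T(\lambda)g(\lambda)=w\qquad(1\le\lambda\le w),\tag{3}$$
$$\int_1^w\theta(-T'(\theta))\,d\theta+T(w)\,w=w/\rho_p.\tag{4}$$

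### The instance

Fix a large integer $n$. Put $\eta=1/n$ and $\theta_j=1+j\eta$ for $0\le j\le pn$. Define the masses
$$m_0=T(w),\qquad m_j=T(\theta_{j-1})-T(\theta_j)\quad(1\le j\le pn).$$
They are positive and sum to $1$. Fix rational numbers $d_j\in[m_j,(1+\eta)m_j]$. These depend only on $p$ and $n$.

Given a switch $W$, add vertices $v,v_1,\dots,v_{pn}$, and use the following edges.

| Edge | Latency at load $x$ | Price |
|---|---|---|
| bridge $(t,v)$ | $x^p$ | $p$ |
| bypass $(s,v_j)$ | $\theta_j+3\eta+x^p$ | $\xi^2$ |
| exit $(v,v_j)$ | $x^p$ | $\xi^2$ |
| each edge of $W$ | $x^p$ | $\xi^2$ |

Commodity $0$ sends $d_0$ from $t$ to $v$. Commodity $j\ge1$ sends $d_j$ from $s$ to $v_j$. Add guards of demand $M=w|V|/\eta$ for all required pairs of $W$ and all pairs $(v,v_j)$. Finally, set $\xi=\eta/(2|V|d_{\rm tot})$, where $d_{\rm tot}$ is the total demand, guards included.

The instance has polynomial size. In case (i) of Lemma 6 it is acyclic. In case (ii), the added part can be drawn in the outer face, and deleting $s,t$ still leaves a forest. The network is then planar with treewidth at most three.

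### If the switch is separable

Restrict $W$ to a valid subgraph with no $s$–$t$ path. Apply Lemma 4 with load $1$ on the bridge and load $\xi$ elsewhere. Each commodity $j\ge1$ must use its bypass, and only commodity $0$ uses the bridge.

Apart from the constants $\theta_j+3\eta$, each non-bridge edge costs $\xi^p+\xi\le2\xi$ per unit of flow. These costs total at most $\eta$. By (4),
$$\mathrm{OPT}\le d_0w+\sum_{j\ge1}d_j(\theta_j+3\eta)+\eta\le(1+\eta)\left(\frac w{\rho_p}+4\eta\right)+\eta=:U.$$

### If the switch is not separable

We claim that every design costs at least $w$. Suppose one costs less. By Lemma 7, some $s$–$t$ path has latency at most $\eta$. Each exit also has latency at most $\eta$, since it is the only path for its guard.

The bridge carries commodity $0$, so it has some latency $\lambda>0$. Commodity $j\ge 1$ has a route over the bridge of latency at most $\lambda+2\eta$. If $\theta_j\ge\lambda$, this beats the bypass, so all of commodity $j$ uses the bridge.

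If $\lambda\le1$, all non-guard commodities use the bridge. The cost is then at least $g(\lambda)\ge w$, a contradiction.

If $\lambda>1$, let $J\in\{0,\dots,pn\}$ be the largest index with $\theta_J<\lambda$. We account for the commodities in two groups.

- Commodity $0$ and the commodities $j>J$ use the bridge. Their total demand is at least $T(\theta_J)$, and each unit costs at least $g(\lambda)\ge g(\theta_J)$.
- For $1\le j\le J$, each unit of commodity $j$ costs at least $\theta_j$. It uses either its bypass or the bridge, and $g(\lambda)\ge w\ge\theta_j$.

By (3), the total cost is at least
$$\sum_{j=1}^Jm_j\theta_j+T(\theta_J)g(\theta_J)\ \ge\ \int_1^{\theta_J}\theta(-T'(\theta))\,d\theta+T(\theta_J)g(\theta_J)=w.$$
This is again a contradiction, which proves the claim.

### Proof of Theorem 1(b) and (c)

By Lemma 6, it is NP-hard to distinguish $\mathrm{OPT}\le U$ from $\mathrm{OPT}\ge w$. Since $w/U\to\rho_p$ as $n\to\infty$, part (b) follows.

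Without the equilibrium constraint, commodities $j\ge1$ can be sent over their bypasses whether or not the switch is separable. Hence $\mathrm{LB}\le U$ in both cases. Any nonseparable switch therefore gives $\mathrm{OPT}/\mathrm{LB}\ge w/U$. Part (a), with $\varepsilon\to0$, gives $\mathrm{OPT}\le\rho_p\mathrm{LB}$ for every instance. This proves (c). ∎

## 5. Single-commodity hardness at the price of anarchy

We reduce from the directed two disjoint paths problem, which is NP-complete [6]. An instance is a digraph $D$ with distinct vertices $a,b,u,v$. It is *positive* if $D$ has vertex-disjoint paths from $a$ to $v$ and from $u$ to $b$, and *negative* otherwise. We may assume that each of the two paths exists on its own.

Our construction inserts copies of $D$ into Roughgarden's generalized Braess graph [12], and then substitutes the result into itself. Recursive gap amplification was used for bottleneck routing by Fotakis, Kaporis, Lianeas and Spirakis [7]. The key step here is Lemma 8, which shows that negative instances lose nothing under substitution.

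### Rigid networks

In this section, a network has a source $s$ with no incoming edges, a sink $t$ with no outgoing edges, and latency functions $\ell_e$. An $s$–$t$ flow $f$ and a potential $\pi:V\to\mathbb R$ are *admissible* if
$$\pi(\text{head of }e)-\pi(\text{tail of }e)\ge\ell_e(f_e)\qquad\text{whenever }f_e>0.$$
For $x,h>0$, call the network *$(x,h)$-rigid* if every admissible pair with flow value $|f|\ge x$ satisfies $\pi(t)-\pi(s)\ge h$.

Suppose we delete edges of a network and increase its latency functions arbitrarily. An equilibrium of the result, together with its shortest-path distances from $s$, is admissible for the original network. (Unreachable vertices receive arbitrary potentials.) Thus, in an $(x,h)$-rigid network, no such modification brings the equilibrium path latency at demand $x$ below $h$.

A single edge with latency $\ell$ is $(x,h)$-rigid whenever $h\le\ell(x)$. A series of $i$ networks, each $(x,h)$-rigid, is $(x,ih)$-rigid.

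### The construction

Given a network $N$, a number $h>0$ and an integer $k\ge2$, build a network $\Gamma_k(N,h)$ with new terminals $s,t$. For each $i=1,\dots,k-1$, include:

- a copy $D_i$ of $D$, with vertices $a_i,b_i,u_i,v_i$ and latency zero on all edges;
- a chain $A_i$ of $i$ copies of $N$ in series, from $s$ to $a_i$;
- a chain $B_i$ of $k-i$ copies of $N$ in series, from $b_i$ to $t$.

Finally, add $k$ edges of constant latency $h$:
$$(s,u_1),\ (v_1,u_2),\ \dots,\ (v_{k-2},u_{k-1}),\ (v_{k-1},t).$$

**Lemma 8.** If $D$ is negative and $N$ is $(x,h)$-rigid, then $\Gamma_k(N,h)$ is $((k-1)x,\,kh)$-rigid.

*Proof.* Let $(f,\pi)$ be admissible with $\pi(s)=0$ and $\pi(t)<kh$. We show that $|f|<(k-1)x$.

Regard each chain as a single arc, carrying flow $f(A_i)$ or $f(B_i)$. Assign level $0$ to $s$, level $i$ to the vertices of $D_i$, and level $k$ to $t$. Call a vertex of level $i$ *early* if its potential is less than $ih$, and *late* otherwise.

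The source is late and the sink is early. Thus $|f|$ is the net flow from late vertices to early ones. By admissibility, no flow goes from late to early along an edge of some $D_i$ or along one of the $k$ constant edges. Let $\gamma_i$ be the total flow on edges of $D_i$ from early to late vertices. Then
$$|f|\le\sum_{i=1}^{k-1}\Big(f(A_i)\mathbf 1[a_i\text{ early}]+f(B_i)\mathbf 1[b_i\text{ late}]-\gamma_i\Big).\tag{5}$$

It suffices to show that each summand is less than $x$. If $a_i$ is early, the potential rises by less than $ih$ along $A_i$, so rigidity gives $f(A_i)<x$. Likewise, if $b_i$ is late, then $f(B_i)<x$. This settles every case except the one where $a_i$ is early and $b_i$ is late.

In that case, let $X$ be the set of vertices reachable from $a_i$ by paths of early vertices in $D_i$. Let $Y$ be the set of vertices that reach $b_i$ by paths of late vertices in $D_i$. These sets are disjoint. Since $D$ is negative, either $v_i\notin X$ or $u_i\notin Y$.

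- Suppose $v_i\notin X$. Flow leaves $D_i$ only at $v_i$ and $b_i$, and neither lies in $X$. So all flow leaving $X$ uses early-to-late edges of $D_i$. At least $f(A_i)$ enters $X$, and hence $\gamma_i\ge f(A_i)$.
- Suppose $u_i\notin Y$. Flow enters $D_i$ only at $u_i$ and $a_i$, and neither lies in $Y$. So all flow entering $Y$ uses early-to-late edges of $D_i$. At least $f(B_i)$ leaves $Y$, and hence $\gamma_i\ge f(B_i)$.

Either way, the summand in (5) is at most $\max\{f(A_i),f(B_i)\}<x$. ∎

### Proof of Theorem 3

Fix $\ell\in\mathcal L$, rationals $x>0$ and $0<h\le\ell(x)$, and an integer $k\ge2$. Let $N_0$ be a single edge with latency $\ell$, and put
$$N_{j+1}=\Gamma_k(N_j,k^jh).$$
The instance is $N_j$, for some $j\ge1$, with demand $(k-1)^jx$. For fixed $k$ and $j$, its size is linear in that of $D$. Its latency functions are $\ell$ and finitely many rational constants.

**Negative instances.** By Lemma 8 and induction, $N_j$ is $((k-1)^jx,\,k^jh)$-rigid. Every solution therefore has equilibrium path latency at least $k^jh$.

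**Positive instances.** In every copy of $D$, keep only the two disjoint paths, and call the resulting subnetwork $N_j^+$. Then $N_{j+1}^+$ consists of $k$ internally disjoint *lanes* from $s$ to $t$. Lane $i$ traverses $A_{i-1}$, the $i$th constant edge, and $B_i$, where $A_0$ and $B_k$ are empty. Apart from zero-latency edges, each lane is a series of one edge of latency $k^jh$ and $k-1$ copies of $N_j^+$.

We claim that under any flow of value at most $d$, the network $N_j^+$ has an $s$–$t$ path of latency at most
$$\varphi_j(d)=\big(k^j-(k-1)^j\big)h+(k-1)^j\ell(d/k^j).\tag{6}$$
This is clear for $j=0$. In $N_{j+1}^+$, some lane carries at most $d/k$. By induction, that lane has a path of latency at most $k^jh+(k-1)\varphi_j(d/k)=\varphi_{j+1}(d)$. This proves the claim.

The equilibrium path latency is the latency of a shortest path. Setting $r=(1-1/k)^j$ and $d=(k-1)^jx$ in (6), it is at most
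$$k^j\big((1-r)h+r\,\ell(rx)\big).$$

**The gap.** The ratio between the two cases is
$$\frac h{(1-r)h+r\,\ell(rx)}.\tag{7}$$
The numbers $(1-1/k)^j$ are dense in $[0,1]$, because for fixed $k$ they tend to zero in steps of at most $1/k$. We may also take $h$ arbitrarily close to $\ell(x)$. By continuity, the parameters can be fixed so that (7) exceeds any given constant below $\alpha(\mathcal L)$.

For taxes, the bound for negative instances is unchanged, since a tax only increases a latency function. In positive instances, sufficiently large taxes have the same effect as the deletions. ∎

## 6. Network improvement

### Proof of Theorem 2(a)

Use the network $N_j$ of Section 5 with $\ell(x)=x^p$, parameters $x=h=1$, and demand $d=(k-1)^j$. Let $K$ be large. Give all edges exponent $p$, set the budget to $K|E|$, and use the following data.

| Latency in $N_j$ | $b_e$ | $c_e$ | $\mu_e$ |
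|---|---|---|---|
| $x^p$ | $0$ | $1$ | $0$ |
| positive constant $q$ | $q$ | $K$ | $0$ |
| zero (edges in copies of $D$) | $0$ | $0$ | $1$ |

Every allocation yields a network obtained from $N_j$ by deleting edges and increasing latencies. If $D$ is negative, the equilibrium path latency is therefore at least $k^j$.

If $D$ is positive, spend $K$ on each edge of the chosen disjoint paths and nothing elsewhere. The resulting graph is $N_j^+$. No edge carries more than $d$, so each path latency exceeds its value in Section 5 by at most $|E|(d/K)^p$. For any fixed $\eta>0$, a polynomially bounded $K$ makes this error at most $\eta$.

By (6), the equilibrium path latency is then at most $k^j(1-r+r^{p+1})+\eta$. Choosing $r=(1-1/k)^j$ close to $(p+1)^{-1/p}$ and $\eta$ small makes the gap exceed $\alpha_p-\varepsilon$. ∎

### Proof of Theorem 2(b)

Fix rationals $r,\eta\in(0,1)$. To a switch from Lemma 6, add a vertex $v$, a bridge $(t,v)$ and a bypass $(s,v)$. As in Section 4, the network is acyclic in case (i), and planar of treewidth at most three in case (ii).

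All initial capacities are zero, all exponents are $p$, and the budget is $1$. The bypass has $b_e=1$, and all other edges have $b_e=0$. The bridge has $\mu_e=1$, and all other edges have $\mu_e=K$, where $K$ is large. Send demand $r$ from $t$ to $v$ and demand $1-r$ from $s$ to $v$. Add guards of demand $|V|/\eta$ for the required pairs.

Suppose the switch is not separable, and consider an allocation with total latency at most $1$. By Lemma 7, some $s$–$t$ path has latency at most $\eta$. If the bypass is used, the equilibrium condition forces the bridge latency to be at least $1-\eta$. If it is unused, the bridge carries flow $1$ with capacity at most $1$, so its latency is at least $1$. In both cases every route to $v$ has latency at least $1-\eta$. Hence every allocation has total latency at least $1-\eta$.

Now suppose the switch is separable. Spend $1-\eta$ on the bridge. Spend $\eta/|E|$ on the bypass and on each edge of a valid subgraph with no $s$–$t$ path. Only the demand from $t$ can use the bridge. For a sufficiently large, polynomially bounded $K$, the total latency is at most
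$$\frac{r^{p+1}}{(1-\eta)^p}+(1-r)+\eta.$$
As $\eta\to0$ and $r\to(p+1)^{-1/p}$, the gap tends to $\alpha_p$. ∎

## 7. Remaining questions

The algorithm of Section 2 works unchanged on undirected networks, but our lower bounds use directed edges. We do not know whether $\rho_p$ is also the threshold in the undirected case. Our planar lower bounds use many commodities, so they also leave open the threshold for single-commodity network improvement on planar graphs.
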